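\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname{Res}}

\title{Finite presentations of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A vertex algebra is usually specified in two steps. One writes down the
operator products of a few fields, and then divides by an ideal of null
vectors. The ideal is known only indirectly, for instance as the largest
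proper one. Whether finitely many null vectors account for all the others is
the question which Hilbert's basis theorem answers for commutative rings. For
vertex algebras there is no formal reason for a positive answer: already the
polynomial ring in $a,\partial a,\partial^2a,\dots$ has differential ideals
which are not finitely generated.

\medskip

Hortsch, Kriz and Pultr \cite{hkp} put this question into the framework of
universal algebra. They showed that the vertex algebras vanishing in weights
below a fixed $k$, which they call $k$-connective, are the algebras over an
operad. They then gave presentations of several standard examples, and
outlined one for the Moonshine module.

\medskip

Here we prove that finite presentations exist in general, under a hypothesis
which covers rational and $C_2$-cofinite conformal field theory and a good
deal more. \emph{A strongly finitely generated vertex operator algebra of CFT
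type with finitely many irreducible ordinary modules is finitely presented. So
is every quasi-lisse vertex operator superalgebra of CFT type}
(Theorems \ref{tmain} and \ref{tql}). No simplicity, self-duality or complete
reducibility is assumed. Such an algebra $V$ is moreover \emph{finitely
determined}: there is an $N$ such that any vertex operator algebra which
agrees with $V$ through weight $N$ is isomorphic to $V$. We show that this
last property is equivalent to a bound on the lowest weights of ordinary
modules.

\medskip

For quasi-lisse algebras with integral weights and no odd part, the result is
effective (Theorem \ref{teff}). Suppose the Poisson algebra $R=V/C_2(V)$ has
$r$ generators of weight at most $h$ and relations of weight at most $d$, and
put $m=\dim R/\{R,R\}$. Then $V$ is defined by relations of weight at most
$$\max(2h+2,\;d,\;4^{m-2}r).$$
Above weight $\max(2h+2,d)$, new relations are needed in at most $m-1$
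different weights. Up to the shift by $c/24$, these weights are roots of the
indicial polynomial of a modular differential equation satisfied by the
character of $V$.

\medskip

The method is to study, instead of $V$, the algebra $U_N$ defined by the
relations of $V$ of weight at most $N$. The missing relations form a
$U_N$-module of lowest weight greater than $N$. A priori this is not a
$V$-module, so the hypothesis on $V$ does not apply to it. However, the
invariants which control lowest weights are Noetherian rings, and for large
$N$ they cannot distinguish $U_N$ from $V$.

\medskip

Finite presentations were known for particular families. Besides \cite{hkp},
we mention Roitman's presentation of lattice algebras \cite{roit}, integrable
and admissible affine algebras \cite{fz,kw}, and certain non-admissible affine
algebras \cite{am,jin}. We have not found a general statement in the
literature, even for $C_2$-cofinite algebras. The closest general result is
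the theorem of Dong and Zhang \cite{dz} that rational vertex operator algebras
are finitely \emph{generated}; the idea of excluding a module because its
lowest weight is too large appears there. For individual affine algebras,
classifying the modules of a candidate quotient is an established way of
proving that it is simple (see \cite{am} and its references). The finiteness
of the set of ordinary modules of a quasi-lisse algebra, and the differential
equation for their characters, are due to Arakawa and Kawasetsu \cite{ak},
building on Zhu \cite{zhu} and Etingof and Schedler \cite{es}. Our use of
Wronskians follows Mathur, Mukhi and Sen \cite{mms} and Mason \cite{mason}.
Our question differs from that of finite generation of the relations of the
commutative algebra $\gr V$, which was studied by van Ekeren and Heluani
\cite{eh}.

\medskip

Strong finite generation alone does not imply finite presentation, and neither
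does $C_2$-cofiniteness in the absence of a conformal vector. Our
counterexamples are not simple. We have not been able to decide whether
\emph{every} simple, strongly finitely generated vertex operator algebra is
finitely presented.

\medskip

Section \ref{senv} constructs the algebras $U_N$. The theorems are proved in
Section \ref{smain}, and Section \ref{sex} gives applications and
counterexamples. The Appendix (Section \ref{sapp}) states the results we quote
and proves two lemmas on modular forms.

\section{Truncations and their envelopes}\label{senv}

We work over $\C$, in either of two settings. In the \emph{even setting},
which is that of \cite{hkp}, everything is purely even and graded by
$\Lambda=\Z$. In the \emph{super setting}, $\Lambda=\frac12\Z$, odd vectors
are allowed, maps preserve parity, and the usual sign rule applies. No
relation between parity and weight is assumed. We omit the prefix ``super''.

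Vertex algebras satisfy the usual locality axiom (they are \emph{uniform} in
the terminology of \cite{hkp}) and are $\Lambda$-graded. Thus
$a(z)=\sum a(n)z^{-n-1}$, the mode $a(n)$ has degree $\wt a-n-1$, and
$\partial a=a(-2)1$. A \emph{vertex operator algebra} has, in addition,
finite-dimensional weight spaces, weights bounded below, and a conformal
vector $\omega$ for which $L_0$ gives the grading. Its central charge is
denoted by $c$.

An \emph{ordinary module} is a direct sum $M=\bigoplus_{n\in\Lambda}M_n$ of
finite-dimensional eigenspaces of $L_0$, with $M_n=0$ for $n\ll0$. Note that
we only consider modules whose weights lie in $\Lambda$. The \emph{lowest
weight} of $M\neq0$ is the least $n$ with $M_n\neq0$.

Given homogeneous vectors $x^1,\dots,x^r$ of positive weights
$h_1,\dots,h_r$, a \emph{normal monomial} is a vector
$$x^{i_1}(-n_1)\cdots x^{i_s}(-n_s)1,\qquad s\geq0,\quad n_j\geq1.$$
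We call a vertex algebra \emph{strongly finitely generated} if it is spanned
by the normal monomials in some such vectors. With this convention, the term
includes being of CFT type: $V_0=\C1$, and there are no negative weights.

\medskip

We start with a straightening argument of a familiar kind (cf.\ \cite{kl}).

\begin{lemma}\label{lspan}
Let $U$ be a vertex algebra generated by vectors $a^1,\dots,a^r$ of positive
weights $h_1,\dots,h_r$. Assume that each $a^i(k)a^j$, $k\geq0$, is a linear
combination of normal monomials.
\begin{enumerate}
\item $U$ is spanned by normal monomials.
\item Let $M$ be a graded $U$-module generated by a finite-dimensional lowest
weight space $M_\lambda$. Then all weight spaces of $M$ are
finite-dimensional. In the even setting we have, coefficientwise,
\begin{equation}\label{egrowth}
\sum_{n\geq0}\dim M_{\lambda+n}\,q^n\;\leq\;
\dim M_\lambda\prod_{j\geq1}(1-q^j)^{-r}.
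\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a vector in a $U$-module. Define the length of a word
$a^{i_1}(n_1)\cdots a^{i_s}(n_s)$, $n_j\in\Z$, to be
$h_{i_1}+\dots+h_{i_s}$. Let $G_p$ be spanned by the words of length at most
$p$ applied to $w$. The iterate formula
$$(a(-n)b)(l)=\sum_{j\geq0}(-1)^j\binom{-n}{j}
\bigl(a(-n-j)b(l+j)\pm b(l-n-j)a(j)\bigr)$$
is a finite sum on each vector. By induction on the number of factors, every
mode of a normal monomial of length $e$ therefore maps $G_p$ to $G_{p+e}$.

The length of a normal monomial is at most its weight. So $a^i(k)a^j$,
$k\geq 0$, is a combination of normal monomials of length at most
$h_i+h_j-1$. By the formula
$$[a^i(l),a^j(n)]=\sum_{k\geq0}\binom lk(a^i(k)a^j)(l+n-k),$$
exchanging two adjacent letters in a word of length $p$ changes its value on
$w$ only by a sign and an element of $G_{p-1}$. Induction on $p$ shows that,
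for any total order on the modes $a^i(n)$, the submodule generated by $w$ is
spanned by the ordered words applied to $w$.

For (1), take $w=1$ and put the modes with $n\geq0$ on the right. For (2),
take $w\in M_\lambda$ and put the modes of degree $\leq0$ on the right. These
preserve $M_\lambda$. Hence $M$ is spanned by ordered words in modes of
positive degree applied to $M_\lambda$, and each $a^i$ has at most one mode of
each degree.
\end{proof}

For the rest of this section, $V$ is a vertex algebra strongly generated by
$x^1,\dots,x^r$, of weights at most $h$, and $N\geq2h+2$.

\begin{definition}\label{dtrunc}
The \emph{$N$-truncation} of $V$ is the space
$V_{\leq N}=\bigoplus_{n\leq N}V_n$, with the vector $1$ and those products
$a(n)b$ of homogeneous $a,b\in V_{\leq N}$ for which
$\wt a+\wt b-n-1\leq N$. A \emph{morphism} from $V_{\leq N}$ to a vertex
algebra $W$ is a graded linear map $\phi$ such that $\phi(1)=1$ and
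\begin{equation}\label{emor}
\phi(a(n)b)=\phi(a)(n)\phi(b)
\end{equation}
for all these products. An \emph{isomorphism} between the $N$-truncations of
two vertex operator algebras $V,W$ is a morphism which maps $V_{\leq N}$
bijectively onto $W_{\leq N}$ and preserves the conformal vector.
\end{definition}

\begin{lemma}\label{limage}
Let $\phi:V_{\leq N}\to U$ be a morphism whose image generates $U\neq0$. Then
$U$ is strongly generated by the vectors $a^i=\phi(x^i)$, and
$U_n=\phi(V_n)$ for $n\leq N$. If $V$ is a vertex operator algebra, so is $U$,
with conformal vector $\phi(\omega)$.
\end{lemma}

\begin{proof}
The modes occurring in a normal monomial have positive degree. So a normal
monomial of weight at most $N$ is computed inside the truncation, and $\phi$
sends it to the same monomial in the $a^i$. It follows that the $a^i$ generate
$U$. Since $x^i(k)x^j$ has weight less than $2h$ for $k\geq0$, it also follows
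that $a^i(k)a^j$ is a combination of normal monomials. Now
Lemma \ref{lspan}(1) gives the first two assertions.

Put $e=\phi(\omega)$. The products $\omega(j)\omega$, $j\geq0$, have weight at
most $3\leq N$, so the modes of $e$ satisfy the Virasoro relations with
central charge $c$. Similarly $e(0)a^i=\partial a^i$ and $e(1)a^i=h_ia^i$. The
derivations $e(0)$ and $\partial$ agree on generators, so they are equal.
Finally,
$$[e(1),a^i(n)]=(\partial a^i)(n+1)+h_ia^i(n)=(h_i-n-1)a^i(n)$$
and $e(1)1=0$, so $e(1)$ is the grading operator.
\end{proof}

\begin{proposition}\label{penv}
There is a vertex algebra $U_N$ with a morphism $\iota:V_{\leq N}\to U_N$
through which every morphism from $V_{\leq N}$ to a vertex algebra factors
uniquely. It is generated by the image of $\iota$. The resulting homomorphism
$$\pi_N:U_N\to V$$
is surjective, and is bijective in weights $\leq N$. For $N\leq N'$, it
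factors as a surjection $U_N\to U_{N'}$ followed by $\pi_{N'}$.
\end{proposition}

\begin{proof}
The pairs $(U,\phi)$ of Lemma \ref{limage} form a set up to isomorphism. All
these $U$ vanish in negative weights. Hence their product, formed weight by
weight, is a vertex algebra: the sums in the Jacobi identity terminate
uniformly. Let $U_N$ be the subalgebra generated by the diagonal image of
$V_{\leq N}$. It has the universal property, since any morphism lands in the
subalgebra generated by its image. The remaining statements follow from
Lemma \ref{limage} and the identity $\pi_N\iota=\mathrm{id}$.
\end{proof}

We call $U_N$ the \emph{envelope} of the truncation. We say that $V$ \emph{has
a new relation in weight} $n>2h+2$ if $\ker\pi_N$ is non-zero in weight $n$,
where $N$ is the predecessor of $n$ in $\Lambda$. Otherwise $U_N$ and $V$ have
the same $n$-truncation, and $U_N=U_n$.

\begin{definition}
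$V$ is \emph{finitely presented} if $\pi_N$ is an isomorphism for some $N$.
\end{definition}

This is the notion of \cite{hkp}, and it does not depend on the choice of
connectivity.

\begin{lemma}\label{lfp}
Let $k\leq0$. Then $V$ is finitely presented if and only if it is defined by
finitely many generators and relations in the category of $k$-connective
vertex algebras.
\end{lemma}

\begin{proof}
In that category, $U_N$ is presented by a basis of $V_{\leq N}$, the relation
$\phi(1)=1$, and the relations \eqref{emor} of weight between $k$ and $N$.
This is a finite presentation.

Conversely, take a finite presentation of $V$, and express the $x^i$ in its
generators. These expressions and the relations are finite combinations of
words in the operations $a(n)b$. Choose $N$ above the weights of all their
subwords. The images of the generators under $\iota$ then satisfy the
relations. This gives a homomorphism $s:V\to U_N$ with $\pi_Ns=\mathrm{id}$
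and $s(x^i)=\iota(x^i)$. So $s$ is onto, and $\pi_N$ is an isomorphism.
\end{proof}

\section{The main results}\label{smain}

From now on, $V\neq\C$ is a strongly finitely generated vertex operator
algebra. We use Zhu's associative algebra $A(V)$ and the Poisson algebra
$R_V=V/C_2(V)$. The properties (Z1)--(Z3) of $A(V)$ are listed in the
Appendix. The first step is to see that both algebras are already visible in
an envelope.

\begin{lemma}\label{lzhu}
For all large $N$, the map $A(U_N)\to A(V)$ is an isomorphism.
\end{lemma}

\begin{proof}
Put $U=U_{2h+2}$ and $I=\ker\pi_{2h+2}$. By Lemma \ref{limage} and (Z1), the
ring $A(U)$ is Noetherian. Since $U\to V$ is onto, $O(V)$ is the image of
$O(U)$. So the kernel of $A(U)\to A(V)$ consists of the classes of the
elements of $I$ of integral weight. Choose finitely many homogeneous elements
of $I$ whose classes generate this kernel, and let $N$ be at least as large as
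their weights. Their images in $U_N$ lie in $\ker\pi_N$, which vanishes in
weights $\leq N$. Hence the surjections $A(U)\to A(U_N)$ and $A(U)\to A(V)$
have the same kernel.
\end{proof}

\begin{lemma}\label{lR}
In the even setting, suppose the kernel of
$\C[X_1,\dots,X_r]\to R_V$, $X_i\mapsto x^i$, is generated in weights at most
$d$. Then $R_{U_N}\to R_V$ is an isomorphism of Poisson algebras for
$N\geq\max(2h+2,d)$.
\end{lemma}

\begin{proof}
By Lemma \ref{limage}, the classes of the $\iota(x^i)$ generate $R_{U_N}$. A
product $a(-2)b$ of weight at most $N$ has both factors of weight less than
$N$. Therefore $\pi_N$ identifies $C_2(U_N)$ with $C_2(V)$ in weights
$\leq N$, and the defining relations of $R_V$ hold in $R_{U_N}$.
\end{proof}

\begin{theorem}\label{tmain}
For a strongly finitely generated vertex operator algebra $V$, the following
are equivalent.
\begin{enumerate}
\item[(a)] The lowest weights of the ordinary $V$-modules are bounded above.
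\item[(b)] There is an $N$ such that every vertex operator algebra whose
$N$-truncation is isomorphic to that of $V$ is isomorphic to $V$.
\end{enumerate}
If they hold, then $V$ is finitely presented, and for large $N$ every
isomorphism $V_{\leq N}\to W_{\leq N}$ extends uniquely to an isomorphism
$V\to W$. They hold, in particular, when $V$ has finitely many irreducible
ordinary modules.
\end{theorem}

\begin{proof}
We begin with an observation. Let $N$ be as in Lemma \ref{lzhu}, and let $M$
be an ordinary $U_N$-module of lowest weight $\lambda$. By (Z2), $M_\lambda$
is a finite-dimensional module over $A(U_N)=A(V)$, on which $[\omega]$ acts as
$\lambda$. Choose a simple submodule $E$ of it. By (Z3), $E$ is the lowest
weight space of an irreducible $V$-module, and this module is ordinary by
Lemma \ref{lspan}(2). Thus
\begin{equation}\label{eobs}
\parbox{4in}{the lowest weight of an ordinary $U_N$-module is the lowest
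weight of an irreducible ordinary $V$-module.}
\end{equation}
Since $V$-modules are $U_N$-modules, this proves the last sentence of the
theorem.

Assume (a). Let $N$ be as in Lemma \ref{lzhu} and at least as large as the
bound in (a). By Lemma \ref{limage}, the ideal $\ker\pi_N$ is an ordinary
$U_N$-module. It vanishes in weights $\leq N$, so by \eqref{eobs} it is zero.
Hence $V=U_N$ is finitely presented.

Now let $V_{\leq N}\to W_{\leq N}$ be an isomorphism. As $V=U_N$, it extends
uniquely to a homomorphism $V\to W$. This preserves the conformal vector, so
its kernel and cokernel are ordinary $V$-modules. Both vanish in weights
$\leq N$, hence both are zero. This proves (b) and the extension property.

If (a) fails, then for every $N>2$ there is an ordinary module $M$ of lowest
weight greater than $N$. The split extension $V\oplus M$, in which $M$ is an
ideal of square zero, is a vertex operator algebra \cite{li}. It has the same
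$N$-truncation as $V$ and a different graded dimension. So (b) fails.
\end{proof}

Following \cite{ak}, we call $V$ \emph{quasi-lisse} if the reduced spectrum of
the even part of $R_V$ has finitely many symplectic leaves. This includes the
\emph{$C_2$-cofinite} case $\dim R_V<\infty$.

\begin{theorem}\label{tql}
In either setting, every quasi-lisse vertex operator algebra is finitely
presented and satisfies the conditions of Theorem \ref{tmain}.
\end{theorem}

\begin{proof}
We verify (a) by the trace argument of \cite{es,ak}. Let $A$ be the even part
of $A(V)$. Let $P\subset R_V$ be spanned by the even elements of integral
weight. Then $P$ is the ring of invariants of the even part of $R_V$ under a
group of order at most two. So $\dim P/\{P,P\}<\infty$, by the statement (ES)
of the Appendix. By (Z1), $\gr A$ is a Poisson quotient of $P$, and therefore
$\dim A/[A,A]<\infty$.

Hence there is a polynomial $p\neq0$ with $p([\omega])\in[A,A]$. Let $M$ be an
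ordinary module of lowest weight $\lambda$. Taking the trace (not the
supertrace) on $M_\lambda$ gives $p(\lambda)\dim M_\lambda=0$. So only
finitely many $\lambda$ occur.
\end{proof}

These proofs give no estimate for $N$. To obtain one, we use Lemma \ref{lR} in
place of Lemma \ref{lzhu}, and characters in place of traces on a single
weight space. Recall that homogeneous vectors of positive weight generate $V$
strongly if and only if their classes generate $R_V$ \cite{liab}. So all the
numbers in the next statement can be read off from $R_V$.

\begin{theorem}\label{teff}
In the even setting, suppose $R_V$ has $r$ homogeneous generators of positive
weight at most $h$ and defining relations of weight at most $d$. Suppose that
$m=\dim R_V/\{R_V,R_V\}$ is finite, as is the case when $V$ is quasi-lisse.
Put $N_0=\max(2h+2,d)$.
\begin{enumerate}
\item For every $N\geq\max(N_0,4^{m-2}r)$, we have $V=U_N$, and every
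isomorphism $V_{\leq N}\to W_{\leq N}$ onto the truncation of a vertex
operator algebra $W$ extends to an isomorphism $V\to W$.
\item The character of $V$ satisfies a modular differential equation of order
at most $m$ which depends only on $V_{\leq N_0}$ and has the following
property. If $V$ has a new relation in weight $n>N_0$, then $n-c/24$ is a root
of its indicial polynomial. There are at most $m-1$ such weights $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $U=U_{N_0}$. By Lemma \ref{lR}, $\dim R_U/\{R_U,R_U\}=m$. So
Lemma \ref{lmlde} gives a single equation, of order at most $m$, satisfied by
the characters of all ordinary $U$-modules. One of these modules is $V$.

Suppose $V$ has a new relation in weight $n>N_0$. As $U_{n-1}$ is a quotient
of $U$, the ideal $\ker\pi_{n-1}$ is an ordinary $U$-module, and its lowest
weight is $n$. Hence $n-c/24$ is an indicial root. The indicial polynomial is
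non-zero, has degree at most $m$, and also has the root $-c/24$. This proves
(2).

Let $M$ be any ordinary $U$-module, of lowest weight $\lambda$. Replacing $M$
by the submodule generated by $M_\lambda$, we may assume \eqref{egrowth}. For
$t>0$,
$$\log\prod_{j\geq1}(1-e^{-2\pi jt})^{-1}
=\sum_{l\geq1}\frac1{l(e^{2\pi lt}-1)}
\leq\sum_{l\geq1}\frac1{2\pi l^2t}=\frac{\pi}{12t}.$$
So the character of $M$ converges in the upper half plane and satisfies the
growth hypothesis of Lemma \ref{lval}. By Lemma \ref{lmlde}, its
$SL_2(\Z)$-translates span a space of dimension at most $m$. Lemma \ref{lval}
now gives
$$|\re(\lambda-c/24)|\leq4^mr/72.$$
Taking $M=V$, we get $|\re c|/24\leq4^mr/72$. Consequently
$$\lambda\leq4^mr/36<4^{m-2}r$$
for every ordinary $U$-module.

For $N$ as in (1), an ordinary $U$-module vanishing in weights $\leq N$ is
therefore zero. Apply this first to $\ker\pi_N$. An isomorphism of truncations
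then extends to a homomorphism $V\to W$, and we apply it again to the kernel
and the cokernel.
\end{proof}

\begin{corollary}\label{ccons}
Let $V$ satisfy the conditions of Theorem \ref{tmain}, and let $N$ be large.
(Under the hypotheses of Theorem \ref{teff}, the bound given there suffices.)
\begin{enumerate}
\item Restriction is an isomorphism
$\operatorname{Aut}V\to\operatorname{Aut}V_{\leq N}$.
\item Every ideal of $V$ is generated by its elements of weight at most $N$.
\item For every ordinary module $M$, the space of equivalence classes of
graded square-zero extensions of $V$ by $M$ is finite-dimensional. In
particular, so is the space of first order deformations of $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the extension property with $W=V$. For (2), the quotient of an
ideal $J$ by the submodule generated by $J_{\leq N}$ is an ordinary module
vanishing in weights $\leq N$, so it is zero.

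For (3), choose a graded linear splitting of the extension which preserves the
vacuum. The extension is then given by a cocycle $\psi$, with
$$(a,0)(n)(b,0)=(a(n)b,\psi_n(a,b))$$
(see \cite{huang2}, where the case $M=V$ is identified with first order
deformations). The values of $\psi$ on the products of
Definition \ref{dtrunc} range over a finite-dimensional space. If they all
vanish, then $a\mapsto(a,0)$ is a morphism on $V_{\leq N}$. Since $V=U_N$, it
extends to a homomorphism on $V$, which splits the extension.
\end{proof}

\section{Examples of finite and infinite presentations}\label{sex}

\begin{example}
Theorem \ref{tql} applies to every $C_2$-cofinite vertex operator algebra of
CFT type, whether or not it is simple or rational. By recent theorems, this
class contains all simple unitary rational vertex operator algebras
\cite{drxz}, and the fixed points of any finite group acting on one of its
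simple members \cite{riesen}. All of these are therefore finitely presented,
with the bound of Theorem \ref{teff}. So are the simple affine algebras at
admissible levels, which are quasi-lisse \cite{arak}. The vertex algebras of
four-dimensional $\mathcal N=2$ superconformal field theories are conjectured
to be quasi-lisse \cite{br}. By Theorem \ref{tql}, that conjecture implies
that their null vectors are consequences of finitely many.
\end{example}

\begin{example}
In Section 4 of \cite{hkp}, the Moonshine module $V^\natural$ is described as
$F/I$. Here $F$ is the $0$-connective vertex algebra generated by the Griess
algebra, subject to relations which prescribe its product and invariant form,
and $I$ is the maximal positive ideal. That ideal is defined by a condition on
its elements, not by generators. Since $V^\natural$ is $C_2$-cofinite
\cite{dlm}, it is finitely presented. For algebras over an operad, a
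surjection from a finitely generated algebra onto a finitely presented one has
finitely generated kernel. By Lemma \ref{lfp}, we conclude that \emph{$I$ is
finitely generated}. The same argument applies to any finite generating set of
any algebra covered by Theorem \ref{tmain}.
\end{example}

The next two examples show that the hypotheses cannot simply be dropped.

\begin{example}\label{evir}
Let $W$ be the vertex operator algebra freely generated by a Virasoro vector
$\omega$ and a primary vector $a$ of weight $2$, with $a(n)a=0$ for $n\geq0$.
It has a second grading $W=\bigoplus W^{(j)}$, by the degree in $a$. The
algebra $V=W/W^{(\geq2)}$ is strongly generated by $\omega$ and $a$. We claim
that it is not finitely presented.

Let $K_N$ be the Virasoro submodule generated by $W^{(2)}_{\leq N}$. Then
$K_N+W^{(\geq3)}$ is an ideal. For $N\geq6$, the quotient by it has the same
$N$-truncation as $V$ and is generated by that truncation. It therefore lies
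between $U_N$ and $V$, and it suffices to show that $K_N\neq W^{(2)}$. Put
$\varphi(q)=\prod_{j\geq1}(1-q^j)$. The graded dimension of $W^{(2)}$ is
$$\frac{q^4}{(1-q)(1-q^2)}\prod_{j\geq2}\frac1{1-q^j}
=\frac{q^4}{(1-q^2)\varphi(q)}.$$
That of $K_N$ is at most $\dim W^{(2)}_{\leq N}/\varphi(q)$ for $0<q<1$.
Letting $q\to1$ proves the claim.
\end{example}

\begin{example}
Let $W=\C[a,\partial a,\partial^2a,\dots]$ be the commutative vertex algebra
on a generator of weight $1$, and again put $V=W/W^{(\geq2)}$. Then
$R_V=\C[a]/(a^2)$, so $V$ is $C_2$-cofinite, but it has no conformal vector.
The dimensions of the weight spaces of $W^{(2)}$ are unbounded, while those of
$K_N=\C[\partial]W^{(2)}_{\leq N}$ are bounded. As in Example \ref{evir}, $V$
is not finitely presented.
\end{example}

\begin{remark}
The conditions of Theorem \ref{tmain} are not necessary for finite
presentation. The universal Virasoro algebra is finitely presented, and it has
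Verma modules of every lowest weight. For an arbitrary strongly finitely
generated $V$, Lemma \ref{lzhu} still provides a finitely presented cover with
the same Zhu algebra. What we lack, even for simple $V$, is a bound on the
lowest weights of those modules which actually occur in the kernel.
\end{remark}

\section{Appendix: Some facts on Zhu algebras and modular forms}\label{sapp}

Let $V$ be a strongly finitely generated vertex operator algebra. The space
$C_2(V)$ is spanned by the vectors $a(-2)b$. The quotient $R_V$ is a finitely
generated Poisson algebra, with product $a(-1)b$ and bracket $a(0)b$.

For homogeneous $a,b$ with $\wt a+\wt b\in\Z$, put
$$a\circ b=\begin{cases}
\Res_z a(z)b\,(1+z)^{\wt a}z^{-2}&\text{if }\wt a\in\Z,\\
\Res_z a(z)b\,(1+z)^{\wt a-1/2}z^{-1}&\text{otherwise.}
\end{cases}$$
Let $O(V)$ be the span of these vectors, and let $A(V)$ be the quotient of
$\bigoplus_{n\in\Z}V_n$ by $O(V)$. It is an associative algebra, functorial in
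$V$. Write $o(a)=a(\wt a-1)$. The following facts are found in \cite{zhu} for
the even setting, and in \cite[Section 2]{dsk} in general.

\begin{itemize}
\item[(Z1)] For the filtration by weight, $\gr A(V)$ is a quotient of the
Poisson algebra of elements of integral weight in $R_V$. As the latter is
finitely generated, $A(V)$ is Noetherian (cf.\ \cite{liu}).
\item[(Z2)] The lowest weight space of a graded $V$-module whose weights are
bounded below is an $A(V)$-module, with $[a]$ acting as $o(a)$.
\item[(Z3)] Every simple $A(V)$-module is the lowest weight space of an
irreducible graded $V$-module.
\end{itemize}

We also use the theorem of Etingof and Schedler \cite{es}.

\begin{itemize}
\item[(ES)] Let $B$ be a finitely generated commutative Poisson algebra whose
reduced spectrum has finitely many symplectic leaves. Let $G$ be a finite
group of automorphisms of $B$. Then $B^G/\{B^G,B^G\}$ is finite-dimensional.
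\end{itemize}

\medskip

For the rest of the Appendix we are in the even setting. Put
$q=e^{2\pi i\tau}$ and
$$G_{2k}=-\frac{B_{2k}}{(2k)!}+\frac2{(2k-1)!}\sum_{n\geq1}\sigma_{2k-1}(n)q^n.$$
Then $S=\C[G_4,G_6]$ is the graded ring of modular forms. The Serre derivative
$\vartheta$ acts in weight $n$ as $q\,d/dq+nG_2$, and raises the weight by
$2$. By a \emph{modular differential equation} of order at most $m$ we mean an
equation
\begin{equation}\label{emlde}
\sum_{j=0}^mf_j\,\vartheta^j\chi=0
\end{equation}
for a function $\chi$ of weight $0$. Here $f_j\in S$ has weight $w-2j$ for
some $w$, and not all the constant terms $f_j(\infty)$ vanish. The equation
need not be monic. Its \emph{indicial polynomial} is
$$\sum_{j=0}^mf_j(\infty)\prod_{i=0}^{j-1}(x-i/6).$$
This polynomial is non-zero, and the leading exponent of any $q$-series
solution is one of its roots.

The character of an ordinary module is
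$\chi_M=\sum_n\dim M_n\,q^{n-c/24}$. The next lemma is the argument of
\cite{zhu,ak}, arranged so as to control the order of the equation.

\begin{lemma}\label{lmlde}
Let $U$ be a strongly finitely generated vertex operator algebra with
$\dim R_U/\{R_U,R_U\}=m<\infty$. There is an equation \eqref{emlde} satisfied
by the characters of all ordinary $U$-modules. If $\chi_M$ converges in the
upper half plane, then the functions $\chi_M\circ\gamma$,
$\gamma\in SL_2(\Z)$, span a space of dimension at most $m$.
\end{lemma}

\begin{proof}
Zhu's change of coordinate gives $U$ a second vertex operator algebra
structure, with modes $a[n]$ and $L[n]$, which is isomorphic to the first
\cite{zhu,huang1}. We use its grading in this proof. For an ordinary module
$M$, put $Z(v)=\operatorname{tr}_Mo(v)q^{L_0-c/24}$, and extend $Z$ to
$S\otimes U$ by $S$-linearity.

Zhu's recursion formulas (\cite[Section 4]{zhu}, see also \cite{dlm}) are
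identities of formal $q$-series, valid for any ordinary module. They say,
first, that $Z$ vanishes on the graded $S$-submodule $O$ generated by
$$a[0]b,\qquad a[-2]b+\sum_{k\geq2}(2k-1)G_{2k}\otimes a[2k-2]b
\qquad(a,b\in U).$$
Second, $Z(Dx)=\vartheta Z(x)$ for homogeneous $x\in S\otimes U$, where
$$D(f\otimes v)=\vartheta f\otimes v+f\otimes L[-2]v
-\sum_{k\geq2}fG_{2k}\otimes L[2k-2]v.$$
Neither $O$ nor $D$ depends on $M$.

Reducing $(S\otimes U)/O$ modulo $G_4$ and $G_6$ gives $R_U/\{R_U,R_U\}$. By
the graded Nakayama lemma, $(S\otimes U)/O$ is generated by $m$ elements. Any
$m+1$ vectors in $S^m$ are linearly dependent over $S$. So there are
$f_j\in S$, not all zero, with $\sum_{j=0}^mf_jD^j1\in O$, and we may take
this relation homogeneous. Apply $Z$, and divide by the largest power of the
discriminant which divides all the $f_j$. The result is \eqref{emlde}.

The holomorphic solutions of \eqref{emlde} on the upper half plane form a
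space of dimension at most $m$. This space is stable under $SL_2(\Z)$, which
gives the last assertion.
\end{proof}

\begin{lemma}\label{lval}
Let $r\geq1$, and let $f=\sum_{n\geq0}a_nq^{\alpha+n}$, with $\alpha\in\C$ and
$a_0\neq0$, satisfy
$$\sum_{n\geq0}|a_n|e^{-2\pi nt}=O(e^{\pi r/(12t)})\qquad(0<t\leq1).$$
If the functions $f\circ\gamma$, $\gamma\in SL_2(\Z)$, span a space
$\mathcal F$ of dimension at most $m$, then $|\re\alpha|\leq4^mr/72$.
\end{lemma}

\begin{proof}
We may assume $\dim\mathcal F=m$. Write $\tau=x+iy$. All estimates below are
for bounded $x$ and $y\to\infty$. Denote the lower left entry of $\gamma$ by
$\ell(\gamma)$. If $\ell(\gamma)\neq0$, then $\gamma\tau$ stays bounded, and
$1/\operatorname{Im}\gamma\tau=\ell(\gamma)^2y+O(1/y)$. The hypothesis gives
\begin{equation}\label{ecusp}
f(\gamma\tau)=O\bigl(e^{2\pi y\,r\ell(\gamma)^2/24}\bigr).
\end{equation}
By Cauchy's inequalities, the same holds for all derivatives of
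$f\circ\gamma$. The derivatives of $f$ itself are $O(e^{-2\pi y\re\alpha})$.

Consider words, without inverses, in the generators
$$T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
T'=\begin{pmatrix}1&0\\1&1\end{pmatrix}$$
of $SL_2(\Z)$. A word of length $k\geq1$ has entries between $0$ and
$2^{k-1}$, and its lower left entry is positive if it contains $T'$. Let
$\mathcal F_k$ be spanned by the $f\circ\gamma$ with $\gamma$ a word of length
at most $k$. If $\mathcal F_k=\mathcal F_{k+1}$, this space is stable under
$T$ and $T'$. Being finite-dimensional, it is then stable under their
inverses, and equals $\mathcal F$. Hence $\mathcal F$ has a basis
$f\circ\gamma_1,\dots,f\circ\gamma_m$ in which $\gamma_i$ has length at most
$i-1$. Since $f\circ T$ is a multiple of $f$, we have
$1\leq\ell(\gamma_i)\leq2^{i-2}$ for $i\geq2$.

Let $\Phi\neq0$ be the Wronskian of this basis. By the chain rule, $\Phi$
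transforms with weight $m(m-1)$, up to the determinant of the action of
$SL_2(\Z)$ on $\mathcal F$. Every character of $SL_2(\Z)$ has order dividing
$12$. So $\Phi^{12}$ is holomorphic in the upper half plane and modular of
weight $12m(m-1)$. By the estimates above, it is meromorphic at the cusp, of
order at least
$$12\Bigl(\re\alpha-\frac r{24}\sum_{i=2}^m4^{i-2}\Bigr)
\geq12\Bigl(\re\alpha-\frac{4^{m-1}r}{72}\Bigr).$$
By the valence formula, its order is at most $m(m-1)$. Using
$m(m-1)\leq4^{m-1}/2$, we obtain
$$\re\alpha\leq\frac{4^{m-1}}{24}+\frac{4^{m-1}r}{72}\leq\frac{4^mr}{72}.$$

For the lower bound, apply the spanning argument to $f\circ T'$, whose
translates also span $\mathcal F$. It shows that $f$ is a linear combination
of functions $f\circ(T'\gamma)$, with $\gamma$ a word of length at most $m-1$.
Here $1\leq\ell(T'\gamma)\leq2^{m-1}$. Comparing \eqref{ecusp} with
$|f(iy)|\sim|a_0|e^{-2\pi y\re\alpha}$ gives
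$-\re\alpha\leq4^{m-1}r/24\leq4^mr/72$.
\end{proof}

\end{document}
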